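\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[theo]{Example}
\newtheorem{defin}[theo]{Definition}

\title{Derivations and Finitely Summable Spectral Triples:\\ Decomposition and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the dimension of a spectral triple bounds the number of its outer derivations. Given a $p$-summable spectral triple with a trace vector in the domain of the Dirac operator, every strongly closable derivation into a Hilbert bimodule is approximately inner outside a sub-bimodule of dimension at most $p$. The bound is sharp. As an application we extend the decomposition theorem of Bratteli, Elliott and Jorgensen to ergodic actions of non-abelian compact Lie groups.
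\end{abstract}

\section{Introduction}

A manifold of dimension $n$ carries at most $n$ pointwise independent vector fields. In noncommutative geometry the role of vector fields is played by unbounded derivations \cite{B,S}, and the dimension is read from the spectrum of a Dirac operator \cite{Connes}. A noncommutative algebra has many inner derivations, so its vector fields can only be counted modulo those and their limits.

Recall that a spectral triple $(\cA,H,D)$ consists of a dense unital $*$-subalgebra $\cA$ of a $C^*$-algebra $A$, a representation of $A$ on $H$, and a self-adjoint operator $D$ with compact resolvent, such that each $a\in\cA$ preserves the domain of $D$ and $[D,a]$ is bounded. The triple is {\it $p$-summable} if $\Tr(1+D^2)^{-p/2}<\infty$.

The model case is the irrational rotation algebra. Its standard spectral triple has dimension two, and it has exactly two independent derivations modulo the approximately inner ones. More generally, Bratteli, Elliott and Jorgensen \cite{BEJ} considered an ergodic action of a compact abelian group on a simple $C^*$-algebra. They proved that each $*$-derivation on the group-finite elements is the generator of a one-parameter subgroup plus an approximately inner derivation. Whether other algebras admit such decompositions has since been examined one family at a time. We refer to \cite{J} for a general discussion, to \cite{H} for the Heisenberg group, and to \cite{KMRSW2,KM} for Bunce--Deddens algebras and their relatives. Klimek, McBride, Rathnayake, Sakai and Wang \cite{KMRSW} studied the question on the quantum disk, together with the question of which derivations give spectral triples in GNS Hilbert spaces.

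In this paper we prove a decomposition theorem that comes from summability itself, with no group action and no presentation of the algebra. Let $(\cA,H,D)$ be $p$-summable, let $\tau$ be a tracial state given by a vector in the domain of $D$, and let $M$ be the von Neumann algebra of $\tau$. Let $\delta$ be a derivation of $\cA$ into any Hilbert $M$-bimodule. We assume only that $\delta$ is {\it strongly closable}, meaning that the domain of $\delta^*$ contains a dense set of bounded vectors. No relation between $\delta$ and $D$ is required. Our main result, Theorem~\ref{main}, gives a canonical bimodule projection $q$ such that
\begin{gather*}
\delta=q\delta+(1-q)\delta,\qquad (1-q)\delta\ \text{is approximately inner},\qquad \dim q\le p.
\end{gather*}
Here $\dim$ is the von Neumann dimension, each summand being measured on the side where it is smaller. In particular, if $M$ is a factor, there are $n\le p$ derivations $\delta_1,\dots,\delta_n$ such that every strongly closable derivation $\cA\to L^2(M)$ is uniquely a linear combination of them plus an approximately inner one. Tori show that the bound cannot be improved.

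In this generality the approximation is in the Hilbert space norm, and non-tracial states are not covered. For ergodic actions we can pass to the operator norm and also identify the $\delta_i$. This gives the theorem of \cite{BEJ} for every compact Lie group, see Theorem~\ref{ergodic}.

Spectral growth conditions are known to restrict the algebra: they produce traces and force amenability \cite{C89,V,CS}. We know of no earlier result in which they bound the outer derivations of a general noncommutative algebra. There are two classical counterparts. For diffusions, the rank of the tangent module has been bounded by the Hausdorff or the spectral dimension under geometric hypotheses \cite{Hino,EM,CM}; those papers also allow singular energy measures, which we do not. For groups of polynomial growth, harmonic cocycles are finite-dimensional \cite{K,Sh,O}. This fact is the analytic core of the proofs of Gromov's theorem in \cite{K,O}, and it is a special case of Theorem~\ref{main}. A sharp dimension bound for Lipschitz harmonic functions on vertex-transitive graphs appeared recently in \cite{VT}.

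Our proof follows the scheme of Ozawa \cite{O}, which builds on \cite{EK,BDKY}: the variance of a harmonic cocycle along a random walk is compared with the increments of entropy. Here the walk takes place in a unitary group, where its Shannon entropy may grow linearly. We use instead the von Neumann entropy of the state it produces in the GNS space, and we control that entropy by $D$ with the moment argument of Nash \cite{N}. The values of the cocycle are then read off from an implementation of the derivation, through a quantum Cram\'er--Rao inequality.

Section~\ref{s2} has the definitions and three commutative examples that explain the hypotheses. Section~\ref{s3} introduces the traces and the dimension function. In Section~\ref{s4} we construct the harmonic part of a derivation, and in Section~\ref{s5} we estimate the entropy. The two are connected in Section~\ref{s6} by means of implementations. Section~\ref{s7} contains the main theorem and its consequences. General facts on bounded vectors and entropy are collected in Appendix~\ref{app}.

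\section{Commutative examples}\label{s2}

Throughout, $\cA$ is a dense unital $*$-subalgebra of a $C^*$-algebra $A$ with a tracial state $\tau$. We write $M$ for the weak closure of $A$ in the GNS representation and $L^2(M)$ for the GNS space, with norm $\|a\|_2=\tau(a^*a)^{1/2}$. An element of $A$ and its image in $M$ are denoted by the same letter. Inner products are linear in the first variable. A {\it bimodule} is a Hilbert space $\cK$ with commuting normal unital left and right actions of $M$.

\begin{defin}
A {\it derivation} is a linear map $\delta\colon\cA\to\cK$ with $\delta(ab)=a\delta(b)+\delta(a)b$. It is {\it approximately inner} on a set $F\subset\cA$ if there is a net $\zeta_i\in\cK$ such that $a\zeta_i-\zeta_ia\to\delta(a)$ for every $a\in F$. When $F$ is not mentioned it is all of $\cA$.
\end{defin}

\begin{defin}
A vector $\eta\in\cK$ is {\it bounded}, with bound $C$, if $\|x\eta\|\le C\|x\|_2$ and $\|\eta x\|\le C\|x\|_2$ for all $x\in M$. A bounded vector $\eta$ is a {\it test vector} for $\delta$ if
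\begin{gather}\label{test}
|\langle\delta(a),\eta\rangle|\le C_\eta\|a\|_2,\qquad a\in\cA.
\end{gather}
The derivation $\delta$ is {\it strongly closable} if its test vectors are dense in $\cK$.
\end{defin}

Without the word ``bounded'' this would be ordinary closability of $\delta$ as an operator from $L^2(M)$ to $\cK$. Finite direct sums of strongly closable derivations are strongly closable. The next observation shows that all trace preserving derivations are covered.

\begin{prop}\label{testmod}
If $\eta$ is a test vector and $a,b\in\cA$, then $a\eta b$ is a test vector. In particular, a derivation $\delta\colon\cA\to L^2(M)$ with $|\tau(\delta(a))|\le C\|a\|_2$ is strongly closable.
\end{prop}

\begin{proof}
The vector $a\eta b$ is bounded, and the Leibniz rule gives
\begin{gather*}
\langle\delta(x),a\eta b\rangle=\langle\delta(a^*xb^*),\eta\rangle-\langle\delta(a^*),\eta bx^*\rangle-\langle\delta(b^*),x^*a\eta\rangle.
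\end{gather*}
Each term is at most a constant times $\|x\|_2$. For the second statement take $\eta=1$.
\end{proof}

In the three examples below $\cA$ is the algebra of trigonometric polynomials on $\T^n$.

\begin{Example}
Let $\tau$ be the Haar integral and let $D$ be the square root of the Laplacian on $L^2(\T^n)$. This triple is $p$-summable for $p>n$. The derivations into $L^2(\T^n)$ are the vector fields $\sum f_i\partial_i$, and the inner ones vanish. Thus the rank of the module of outer derivations equals the dimension of the triple.
\end{Example}

\begin{Example}
Take $n=1$ in the previous example. Let $\cK=L^2(\T\times\T)$, with the two actions of $M$ in the two variables, and put
\begin{gather*}
\delta(a)(z,z')=\frac{a(z)-a(z')}{z-z'}.
\end{gather*}
All monomials are test vectors, and the range of $\delta$ generates the infinite-dimensional bimodule $\cK$. However, $\delta$ is the limit of the commutators with the functions $1_{\{|z-z'|>\varepsilon\}}(z-z')^{-1}$. So even for commutative algebras, a dimension bound can hold only after the approximately inner part is removed.
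\end{Example}

\begin{Example}
Let $(x_j)$ be a dense sequence of distinct points of $\T^n$, and let $\tau$ give $x_j$ a mass proportional to $8^{-j}$. Let $D$ be multiplication by the function $x_j\mapsto 2^j$. It commutes with $\cA$, has the constant function in its domain, and is $p$-summable for every $p>0$. The partial derivatives are still $n$ independent outer derivations into $L^2(M)$. They are not closable, and so some closability hypothesis is necessary.
\end{Example}

\section{Traces and bimodules}\label{s3}

We first say how the trace should be related to the spectral triple.

\begin{defin}
The trace $\tau$ is {\it dominated} by $(\cA,H,D)$ if there are a unit vector $\Omega\in\operatorname{dom}D$ and a constant $C$ such that $\|a\|_2\le C\|a\Omega\|$ for all $a\in\cA$.
\end{defin}

This holds whenever $H$ contains the GNS space of $\tau$ and the cyclic vector is in the domain of $D$. If $\tau$ is dominated, there is a bounded operator with dense range
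\begin{gather}\label{Vdef}
V\colon H\to L^2(M),\qquad V(a\Omega)=a,
\end{gather}
so that $L^2(M)$ is separable. A standard construction \cite{C89,V} shows that on an algebra of polynomial growth every trace arises in this way.

\begin{prop}\label{growth}
Suppose that $\cA$ is the union of $*$-invariant subspaces $\C=\cA_0\subset\cA_1\subset\cdots$ with $\cA_m\cA_n\subset\cA_{m+n}$ and $\dim\cA_n=O(n^d)$. Then each tracial state is dominated by a spectral triple on $\cA$ which is $p$-summable for all $p>d$.
\end{prop}

\begin{proof}
Let $P_n$ be the projection of $L^2(M)$ onto the image of $\cA_n$, and put $D=\sum_{n\ge1}n(P_n-P_{n-1})$ and $\Omega=1$. The block matrix of $a\in\cA_k$ has at most $2k+1$ nonzero diagonals, each of norm at most $\|a\|$. Taking the commutator with $D$ multiplies the $j$-th diagonal by $j$, so $[D,a]$ is bounded. Summability follows from $\Tr P_n=O(n^d)$.
\end{proof}

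Next we recall the dimension theory of a bimodule $\cK$, see \cite[Section~IX.3]{T}. A bounded vector $\eta$ gives bounded operators $R_\eta,L_\eta\colon L^2(M)\to\cK$ by $R_\eta x=\eta x$ and $L_\eta x=x\eta$. Let $\cN_r$ and $\cN_l$ be the commutants of the right and of the left action. They carry canonical faithful normal semifinite traces, which satisfy
\begin{gather}\label{traces}
\Tr_r(xR_\eta R_\eta^*)=\langle x\eta,\eta\rangle,\quad x\in\cN_r,\qquad
\Tr_l(xL_\eta L_\eta^*)=\langle x\eta,\eta\rangle,\quad x\in\cN_l.
\end{gather}
The algebra of bimodule maps is $\cC=\cN_r\cap\cN_l$. For a projection $q\in\cC$, the numbers $\Tr_rq$ and $\Tr_lq$ are the right and left von Neumann dimensions of $q\cK$. The restrictions of the two traces to $\cC$ need not be equal or semifinite.

\begin{defin}
The {\it dimension} of a projection $q\in\cC$ is
\begin{gather*}
\dim q=\inf\{\Tr_r(x)+\Tr_l(q-x)\colon x\in\cC,\ 0\le x\le q\}.
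\end{gather*}
\end{defin}

If $q\cK$ is irreducible, this is the smaller of its two dimensions. If $\cK$ has an orthonormal module basis that serves on both sides, then the traces agree on $\cC$ and $\dim q=\Tr_rq$. For instance, if $\cK=L^2(M)^m$ then $\cC$ consists of the $m\times m$ matrices over the center $Z(M)$, and $\dim q=\tau(\operatorname{rank}q)$.

\begin{lem}\label{dimsup}
The dimension is monotone. If $q_i$ increases to $q$, then $\dim q=\sup\dim q_i$.
\end{lem}

\begin{proof}
If $q'\le q$, replace $x$ by $q'xq'$; this increases neither term. For the second claim choose $0\le x_i\le q_i$ within $\varepsilon$ of the infimum, and let $x$ be a $\sigma$-weak cluster point. Then $0\le x\le q$. Normal traces are $\sigma$-weakly lower semicontinuous on positive elements, so $\dim q\le\sup\dim q_i+\varepsilon$.
\end{proof}

\section{Harmonic part of a derivation}\label{s4}

\subsection{Outer support}

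Let $\delta\colon\cA\to\cK$ be a derivation and let $F\subset\cA$. The elements $x\in\cC$ for which $x\delta$ is approximately inner on $F$ form a strongly closed left ideal. This ideal equals $\cC(1-q_F)$ for a unique projection $q_F\in\cC$.

\begin{defin}
The {\it outer support} of $\delta$ is the projection $q_\delta=q_{\cA}$.
\end{defin}

Thus $x\delta$ is approximately inner if and only if $xq_\delta=0$. Moreover, $q_\delta$ is the increasing limit of the projections $q_F$ over the finite sets $F$ of self-adjoint elements.

From here to the end of Section~\ref{s6} we fix a $p$-summable spectral triple dominating $\tau$, a strongly closable derivation $\delta$, and a finite set $F\subset\cA$ of self-adjoint elements. Since $L^2(M)$ is separable, $F$ is contained in a sequence $a_1,a_2,\dots$ of self-adjoint elements of $\cA$ that generates $M$.

The algebra $\cA$ may have too few unitaries, so we pass to its completion $\cB$ in the norm
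\begin{gather*}
\|a\|_{\cB}=\|a\|+\|[D,a]\|+\|\delta(a)\|+\|\delta(a^*)\|.
\end{gather*}
This is a Banach $*$-algebra. The representations, the derivation $\delta$, and the relations \eqref{test} and \eqref{Vdef} extend to $\cB$ by continuity. Elements of $\cB$ preserve $\operatorname{dom}D$ and have bounded commutators with $D$. Choose $s_k>0$ with $\|s_ka_k\|_{\cB}\le1/4$ and put
\begin{gather*}
u_k=e^{is_ka_k},\qquad u_{-k}=u_k^*,\qquad \mu_k=\mu_{-k}=2^{-k-1},\qquad k\ge1.
\end{gather*}
Then $\|u_k-1\|_{\cB}\le1/2$, and $is_ka_k$ is given by the logarithmic series in $u_k-1$. Hence the $u_k$ generate $M$. Applying the Leibniz rule to that series, we also see that every continuous derivation $\delta'\colon\cB\to\cK$ satisfies
\begin{gather}\label{log}
\|\delta'(a_k)\|\le 2s_k^{-1}\|\delta'(u_k)\|.
\end{gather}

For a unitary $w\in\cB$ define
\begin{gather*}
\pi(w)\zeta=w\zeta w^*,\qquad c(w)=\delta(w)w^*.
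\end{gather*}
The Leibniz rule becomes the cocycle identity $c(vw)=c(v)+\pi(v)c(w)$. Let $\mathcal Z$ be the Hilbert space of sequences $b=(b_k)_{k\ne0}$ in $\cK$ with
\begin{gather*}
b_{-k}=-\pi(u_k)^*b_k,\qquad \|b\|^2=\sum_k\mu_k\|b_k\|^2<\infty.
\end{gather*}
It contains $c=(c(u_k))$ and all the coboundaries $\partial\zeta=(\pi(u_k)\zeta-\zeta)$. Write $\bar b=\sum\mu_kb_k$, and let $\Pi=\sum\mu_k\pi(u_k)$, a self-adjoint contraction. Then
\begin{gather}\label{adj}
\partial^*b=-2\bar b,\qquad \partial^*\partial=2(1-\Pi).
\end{gather}
The {\it harmonic part} $\xi$ of $c$ is its orthogonal projection onto $\ker\partial^*$. Put
\begin{gather*}
\omega(x)=\sum_k\mu_k\langle x\xi_k,\xi_k\rangle,\qquad x\in B(\cK).
\end{gather*}
Let $q$ be the support of the restriction of $\omega$ to $\cC$, that is, the projection onto the bimodule generated by the vectors $\xi_k$.

\begin{lem}\label{qF}
We have $q_F\le q$.
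\end{lem}

\begin{proof}
The sequence $(1-q)c=(1-q)(c-\xi)$ is a limit of coboundaries $\partial\zeta_n$. Multiplying its $k$-th entry by $u_k$ on the right, we get $u_k\zeta_n-\zeta_nu_k\to(1-q)\delta(u_k)$. By \eqref{log} the same holds with $a_k$ in place of $u_k$.
\end{proof}

\subsection{Mean and covariance}

We write $\E_t$ for the expectation over random words $w=u_{k_1}\cdots u_{k_n}$, where $n$ is Poisson with mean $t$ and the indices are independent with law $\mu$. For $b\in\mathcal Z$ and such a word put
\begin{gather*}
b(w)=\sum_{j=1}^n\pi(u_{k_1}\cdots u_{k_{j-1}})b_{k_j}.
\end{gather*}
For $b=c$ this agrees with the earlier notation, and $(\partial\zeta)(w)=\pi(w)\zeta-\zeta$.

\begin{lem}\label{mean}
Let $h_t=\E_tc(w)$. As $t\to\infty$ we have $c+\partial h_t\to\xi$ in $\mathcal Z$, and $\E_t\|c(w)-\xi(w)\|^2=o(t)$.
\end{lem}

\begin{proof}
We have $h_t=\int_0^te^{-s(1-\Pi)}\bar c\,ds$. By \eqref{adj} this gives $c+\partial h_t=e^{-t\partial\partial^*/2}c$, which tends to $\xi$.

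For $b\in\mathcal Z$, the expectation of $\|b(w)\|^2$ over words of a fixed length $n$ is
\begin{gather*}
n\|b\|^2-2\sum_{1\le i<j\le n}\big\langle\bar b,\Pi^{j-i-1}\bar b\big\rangle.
\end{gather*}
Since $1+x+\dots+x^m\ge0$ on $[-1,1]$, it follows that $\E_t\|b(w)\|^2\le t\|b\|^2$. Now write $c-\xi=\partial\zeta+b$ with $\|b\|$ arbitrarily small, and use $\|(\partial\zeta)(w)\|\le2\|\zeta\|$.
\end{proof}

Let $z_r$ be the supremum of the projections in $\cC$ on which $\Tr_r$ is finite. It is central in $\cC$, and $\Tr_r$ is semifinite on $z_r\cC$. Hence there is a unique positive self-adjoint operator $Q_r$ affiliated with $z_r\cC$ such that
\begin{gather*}
\omega(z_rx)=\Tr_r(Q_rx),\qquad x\in\cC.
\end{gather*}
We extend $Q_r$ by zero; its support is $z_rq$. Define $z_l$ and $Q_l$ in the same way from $\Tr_l$. These two operators are the asymptotic covariances of the cocycle.

We say that $\eta_n\to\eta$ {\it boundedly} if $\eta_n\to\eta$ in norm and the vectors $\eta_n$ have a common bound.

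\begin{prop}\label{cov}
Every bounded vector $\eta$ is in the domains of $Q_r^{1/2}$ and $Q_l^{1/2}$, and
\begin{gather*}
\lim_{t\to\infty}\frac1t\E_t\|R_\eta^*c(w)\|^2=\big\|Q_r^{1/2}\eta\big\|^2,\qquad
\lim_{t\to\infty}\frac1t\E_t\|L_\eta^*c(w)\|^2=\big\|Q_l^{1/2}\eta\big\|^2.
\end{gather*}
Both quantities are continuous under bounded convergence of $\eta$.
\end{prop}

\begin{proof}
We treat the first limit; for the second, exchange left and right. By Lemma~\ref{mean} we may replace $c$ by $\xi$. Put $B=R_\eta R_\eta^*$ and $\Phi(x)=\sum\mu_k\pi(u_k)^*x\pi(u_k)$. Because $\bar\xi=0$, the cross terms in $\langle B\xi(w),\xi(w)\rangle$ have expectation zero, and so
\begin{gather}\label{covint}
\E_t\|R_\eta^*\xi(w)\|^2=\int_0^t\omega\big(e^{-s(1-\Phi)}B\big)ds.
\end{gather}

On $\cN_r$, conjugation by $\pi(u_k)$ is conjugation by the left action of $u_k$, which is a unitary in $\cN_r$. Thus $\Phi$ is a self-adjoint contraction of $L^2(\cN_r,\Tr_r)$. By strict convexity its fixed vectors are those that commute with every $u_k$, hence with the left action of $M$. Let $P$ be the projection onto the fixed vectors. The positive operators $e^{-s(1-\Phi)}B$ have norm at most $\|B\|$ and converge to $PB$ in $L^2$. Therefore they converge $\sigma$-weakly, and $PB$ is a positive element of $\cC$ of norm at most $\|B\|$. By \eqref{covint} the required limit is $\omega(PB)$.

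Since $PB$ is square integrable, it lies in $z_r\cC$. The operators $x_n=Q_r1_{[0,n]}(Q_r)$ are square integrable and fixed by $\Phi$. Hence \eqref{traces} gives
\begin{gather*}
\Tr_r(x_nPB)=\Tr_r(x_nB)=\langle x_n\eta,\eta\rangle.
\end{gather*}
Letting $n\to\infty$, we obtain $\omega(PB)=\|Q_r^{1/2}\eta\|^2$.

Finally, let $\eta_n\to\eta$ with common bound $C$. By \eqref{traces}, the $L^2$ norm of $R_{\eta_n}R_{\eta_n}^*-B$ is at most $2C\|\eta_n-\eta\|$. So the uniformly bounded operators $P(R_{\eta_n}R_{\eta_n}^*)$ converge $\sigma$-weakly to $PB$, which proves continuity.
\end{proof}

\section{Entropy of the random walk}\label{s5}

This is the only section in which summability is used. Consider the density operators
\begin{gather*}
\sigma_t=\E_t|w\Omega\rangle\langle w\Omega|\quad\text{on }H,\qquad
\rho_t=\E_t|w\rangle\langle w|=V\sigma_tV^*\quad\text{on }L^2(M).
\end{gather*}
For a density operator $\gamma$ on either space let $S(\gamma)=-\Tr\gamma\log\gamma$. Using the relative entropy, recalled in the appendix, put
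\begin{gather*}
I(\gamma)=\sum_k\mu_kS(u_k\gamma u_k^*\,\|\,\gamma).
\end{gather*}

\begin{lem}\label{production}
Let $\gamma_t$ be either $\sigma_t$ or $\rho_t$, and suppose that $S(\gamma_t)$ is finite for all $t$. Then $\int_0^TI(\gamma_t)dt\le S(\gamma_T)$.
\end{lem}

\begin{proof}
We have $\gamma_{t+s}=\E_s(w\gamma_tw^*)$. Apply \eqref{holevo} and keep only the words of length one:
\begin{gather*}
S(\gamma_{t+s})-S(\gamma_t)=\E_sS(w\gamma_tw^*\,\|\,\gamma_{t+s})\ge se^{-s}\sum_k\mu_kS(u_k\gamma_tu_k^*\,\|\,\gamma_{t+s}).
\end{gather*}
Thus $S(\gamma_t)$ is nondecreasing. By lower semicontinuity of relative entropy and Fatou's lemma, its derivative is at least $I(\gamma_t)$ wherever it exists. The integral of the derivative of a nondecreasing function is at most its increment, and $S(\gamma_0)=0$.
\end{proof}

\begin{prop}\label{fisher}
We have $\liminf\limits_{t\to\infty}2tI(\rho_t)\le p$.
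\end{prop}

\begin{proof}
Fix $0<\beta<1$, and put $W=(1+D^2)^{\beta/2}$ and $m(t)=\E_t\langle Ww\Omega,w\Omega\rangle$. By Lemma~\ref{power} the operators $B_k=u_k^*Wu_k-W$ are bounded, uniformly in $k$. Hence $m(t)=O(t)$, and differentiating the Poisson series gives $m'(t)=\sum\mu_k\Tr(\sigma_tB_k)$.

We first bound the entropy by $m$. Let $\kappa_1\le\kappa_2\le\cdots$ be the eigenvalues of $W$, so that $Z=\sum\kappa_j^{-p/\beta}$ is finite. Let $\lambda_j(\gamma)$ be the eigenvalues of $\gamma$ in decreasing order. By the min-max principle,
\begin{gather*}
\sum_j\lambda_j(\sigma_t)\kappa_j\le m(t),\qquad \lambda_j(\rho_t)\le\|V\|^2\lambda_j(\sigma_t).
\end{gather*}
For any probability vector $(\lambda_j)$, the inequalities of Gibbs and Jensen give
\begin{gather*}
-\sum_j\lambda_j\log\lambda_j\le\sum_j\lambda_j\log\big(Z\kappa_j^{p/\beta}\big)\le\log Z+\frac p\beta\log\sum_j\lambda_j\kappa_j.
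\end{gather*}
Consequently, with a constant independent of $t$,
\begin{gather}\label{Sm}
\max\{S(\sigma_t),S(\rho_t)\}\le\frac p\beta\log m(t)+C=O(\log t).
\end{gather}

Next we bound $m$ by the entropy. Since $B_{-k}=-u_kB_ku_k^*$ and $\mu$ is symmetric, Pinsker's inequality \eqref{pinsker} yields
\begin{gather*}
m'(t)=\frac12\sum_k\mu_k\Tr\big((\sigma_t-u_k^*\sigma_tu_k)B_k\big)\le CI(\sigma_t)^{1/2}.
\end{gather*}
By the Cauchy--Schwarz inequality and Lemma~\ref{production},
\begin{gather*}
m(T)\le m(0)+C(TS(\sigma_T))^{1/2}=O\big((T\log T)^{1/2}\big).
\end{gather*}
Inserting this in \eqref{Sm} and using Lemma~\ref{production} again, we get
\begin{gather*}
\int_0^TI(\rho_t)dt\le\left(\frac p{2\beta}+o(1)\right)\log T.
\end{gather*}
So $\liminf2tI(\rho_t)\le p/\beta$, and it remains to let $\beta\to1$.
\end{proof}

\section{Implementations of derivations}\label{s6}

For a test vector $\eta$ define an operator in $L^2(M)$ by
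\begin{gather*}
T_\eta x=R_\eta^*\delta(x),\qquad x\in\cB.
\end{gather*}
It is well defined, since $\|x\|_2=0$ implies $\delta(x)=0$ by \eqref{test}. When $\cK=L^2(M)$ and $\eta=1$, this is the usual implementation of $\delta$ in the GNS space.

\begin{lem}\label{impl}
The operator $T_\eta$ is closable. If $u,w\in\cB$ are unitaries, then $w\in\operatorname{dom}T_\eta^*$ and
\begin{gather}
\|T_\eta w\|=\|R_\eta^*c(w)\|,\qquad \|T_\eta^*w\|\le C_\eta+\|L_\eta^*c(w)\|,\label{Tnorm}\\
\langle(T_\eta u-uT_\eta)w,w\rangle=\langle\delta(u)+uc(w)-c(w)u,\eta\rangle.\label{Tcomm}
\end{gather}
\end{lem}

\begin{proof}
The first equality holds because $T_\eta w=(R_\eta^*c(w))w$. From $\delta(w^*)=-w^*c(w)$ we get
\begin{gather*}
\langle T_\eta x,w\rangle=\langle\delta(x)w^*,\eta\rangle=\langle\delta(xw^*),\eta\rangle+\langle L_\eta^*c(w),wx^*\rangle,
\end{gather*}
which gives the estimate for the adjoint. The words in the $u_k$ span a dense subspace of $L^2(M)$, so $T_\eta$ is closable. The left side of \eqref{Tcomm} equals $\langle\delta(uw)w^*-\delta(w)w^*u,\eta\rangle$, and the Leibniz rule turns this into the right side.
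\end{proof}

We will use the logarithmic mean
\begin{gather*}
\Lambda(a,b)=\int_0^1a^sb^{1-s}ds,\qquad a,b\ge0.
\end{gather*}
It equals $(a-b)/(\log a-\log b)$ for distinct positive $a$ and $b$. It is symmetric, continuous, monotone and homogeneous, with $\Lambda(0,b)=0$ and $\Lambda(a,b)\le(a+b)/2$. The proof of the next result is an instance of the Cram\'er--Rao inequality for the Bogoliubov inner product, compare \cite{PT}.

\begin{prop}\label{CR}
Let $(\eta_k)$ be bounded vectors, all but finitely many equal to zero. Then
\begin{gather}\label{CRineq}
\bigg|\sum_k\mu_k\langle\xi_ku_k,\eta_k\rangle\bigg|^2\le p\,\Lambda\bigg(\sum_k\mu_k\big\|Q_r^{1/2}\eta_k\big\|^2,\ \sum_k\mu_k\big\|Q_l^{1/2}\eta_k\big\|^2\bigg).
\end{gather}
\end{prop}

\begin{proof}
By Proposition~\ref{cov} both sides are continuous under bounded convergence. In view of Proposition~\ref{testmod} and Lemma~\ref{kaplansky}, we may therefore assume that the $\eta_k$ are test vectors.

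Fix $t>0$. Every word has positive probability, so $\rho_t$ is injective. Let $(e_i)$ be an orthonormal basis of its eigenvectors, with eigenvalues $\lambda_i>0$. Write $\rho_t=XX^*$, where $X$ is defined on the $\ell^2$ space of words and sends the basis vector of $w$ to $\operatorname{Prob}(w)^{1/2}w$. Then $e_i=\lambda_i^{-1/2}Xf_i$ for an orthonormal basis $(f_i)$ of $(\ker X)^\perp$.

Let $T$ be the closure of $T_{\eta_k}$. By \eqref{Tnorm}, both $\E_t\|Tw\|^2$ and $\E_t\|T^*w\|^2$ are finite. As $T$ and $T^*$ are closed, $TX$ and $T^*X$ are everywhere defined Hilbert--Schmidt operators. Put $T^k_{ij}=\langle Te_j,e_i\rangle$ and $u^k_{ji}=\langle u_ke_i,e_j\rangle$. Computing Hilbert--Schmidt norms and inner products in the basis of words and in the basis $(f_i)$, we find
\begin{gather*}
\sum_{i,j}\lambda_j|T^k_{ij}|^2=\E_t\|Tw\|^2,\qquad \sum_{i,j}\lambda_i|T^k_{ij}|^2=\E_t\|T^*w\|^2,\\
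\E_t\langle(Tu_k-u_kT)w,w\rangle=\langle u_kX,T^*X\rangle_{\rm HS}-\langle u_kTX,X\rangle_{\rm HS}=\sum_{i,j}(\lambda_i-\lambda_j)T^k_{ij}u^k_{ji}.
\end{gather*}
The last series converges absolutely by the first line. By \eqref{Tcomm} its sum is $\langle(c+\partial h_t)_ku_k,\eta_k\rangle$.

On the other hand, formula \eqref{relent} and the symmetry of $\mu$ show that
\begin{gather*}
\sum_{k,i,j}\mu_k|u^k_{ji}|^2\frac{(\lambda_i-\lambda_j)^2}{\Lambda(\lambda_i,\lambda_j)}
=\sum_{k,i,j}\mu_k|u^k_{ji}|^2(\lambda_i-\lambda_j)(\log\lambda_i-\log\lambda_j)=2I(\rho_t).
\end{gather*}
Apply the Cauchy--Schwarz inequality, and then H\"older's inequality under the integral defining $\Lambda$:
\begin{align*}
\bigg|\sum_k\mu_k\langle(c+\partial h_t)_ku_k,\eta_k\rangle\bigg|^2
&\le2I(\rho_t)\sum_{k,i,j}\mu_k|T^k_{ij}|^2\Lambda(\lambda_j,\lambda_i)\\
&\le2tI(\rho_t)\,\Lambda\bigg(\frac1t\sum_k\mu_k\E_t\|T_{\eta_k}w\|^2,\ \frac1t\sum_k\mu_k\E_t\|T_{\eta_k}^*w\|^2\bigg).
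\end{align*}
Let $t\to\infty$ along a sequence that realizes the lower limit in Proposition~\ref{fisher}. Using Lemma~\ref{mean} on the left, and \eqref{Tnorm} with Proposition~\ref{cov} on the right, we obtain \eqref{CRineq}.
\end{proof}

\section{Decomposition of derivations}\label{s7}

\subsection{The dimension bound}

\begin{theo}\label{main}
Let $\tau$ be a tracial state dominated by a $p$-summable spectral triple $(\cA,H,D)$. Let $\delta\colon\cA\to\cK$ be a strongly closable derivation into a bimodule, with outer support $q_\delta$. Then $(1-q_\delta)\delta$ is approximately inner, the bimodule $q_\delta\cK$ is a direct sum of bimodules whose left and right dimensions are both finite, and
\begin{gather*}
\dim q_\delta\le p.
\end{gather*}
\end{theo}

\begin{proof}
The first assertion is the definition of $q_\delta$. Fix $F$ and use the notation of Section~\ref{s4}. We show that $q\le z_rz_l$ and $\dim q\le p$. The projections $z_r$ and $z_l$ do not depend on $F$, so Lemmas~\ref{qF} and~\ref{dimsup} then give the same two inequalities for $q_\delta$. Every nonzero projection under $z_rz_l$ has a nonzero subprojection on which both traces are finite, and the direct sum decomposition follows.

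Let $x\in q\cC q$ be positive, with $Q_r^{1/2}x$ and $Q_l^{1/2}x$ bounded. By Lemma~\ref{cut}, the vector $x\xi_ku_k$ is a limit of bounded vectors of the form $\eta_k=e(x\xi_ku_k)f$, where $e$ and $f$ are projections in $M$. The operator $Q_r$ commutes with both actions of $M$, so $\|Q_r^{1/2}\eta_k\|\le\|Q_r^{1/2}x\xi_k\|$, and likewise for $Q_l$. Insert these vectors in \eqref{CRineq} for $|k|\le n$. Passing to the limit, first in $e$, $f$ and then in $n$, we get
\begin{gather}\label{key}
\omega(x)^2\le p\,\Lambda\big(\omega(xQ_rx),\omega(xQ_lx)\big).
\end{gather}

On $z_rz_l\cC$ the two traces are faithful, normal and semifinite, so they differ by a central density. Hence $Q_r$ and $Q_l$ differ there by a central factor. On each of $1-z_r$ and $1-z_l$, one of the two operators vanishes. Thus $Q_r$, $Q_l$ and $q$ are affiliated with a single abelian von Neumann subalgebra of $\cC$ that contains the center.

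First take $x=q(1-z_r)1_{[0,n]}(Q_l)$. Then $Q_rx=0$, and \eqref{key} gives $\omega(x)=0$, so $x=0$. As $n$ is arbitrary, $q\le z_r$. In the same way $q\le z_l$. Therefore both $Q_r$ and $Q_l$ have support $q$.

Next put $Q=(Q_r+Q_l)/2$ and take $x=Q^{-1}1_{[1/n,n]}(Q)$. Now \eqref{key} gives $\omega(x)^2\le p\,\omega(xQx)=p\,\omega(x)$. Letting $n\to\infty$, we obtain $\omega(Q^{-1})\le p$, where the inverse is taken on $q\cK$. Let $q'\le q$ be the joint spectral projection on which $Q_r\ge Q_l$. Then
\begin{gather*}
\dim q\le\Tr_r(q')+\Tr_l(q-q')=\omega\big(q'Q_r^{-1}\big)+\omega\big((q-q')Q_l^{-1}\big)\le\omega\big(Q^{-1}\big)\le p.\qedhere
\end{gather*}
\end{proof}

We do not know whether the left and right dimensions of the summands of $q_\delta\cK$ always agree, or whether ordinary closability is enough.

\subsection{Counting outer derivations}

In this subsection $\tau$ is again dominated by a $p$-summable spectral triple.

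\begin{cor}\label{vector}
Consider derivations of $\cA$ into $L^2(M)$.
\begin{enumerate}\itemsep=0pt
\item[$1.$] If $m>p$ and $\delta_1,\dots,\delta_m$ are strongly closable, then there are $z_1,\dots,z_m\in Z(M)$ with $\sum|z_i|^2=1$ such that $\sum z_i\delta_i$ is approximately inner.
\item[$2.$] Suppose that $M$ is a factor. There are strongly closable derivations $\delta_1,\dots,\delta_n$, with $n\le p$, such that every pointwise limit $\delta$ of strongly closable derivations has a unique decomposition
\begin{gather*}
\delta=\lambda_1\delta_1+\dots+\lambda_n\delta_n+\tilde\delta,\qquad\lambda_i\in\C,\quad\tilde\delta\ \text{approximately inner}.
\end{gather*}
\end{enumerate}
\end{cor}

\begin{proof}
The outer support $q$ of $\delta_1\oplus\dots\oplus\delta_m$ is a matrix over $Z(M)$. Let $z$ be a nonzero central projection, and let $\tau'$ be the tracial state proportional to $\tau((z+\varepsilon)\,\cdot\,)$, where $\varepsilon>0$. The $L^2$ norms of $\tau$ and $\tau'$ are equivalent. So $\tau'$ is dominated, and the test vectors and the outer support are unchanged. Theorem~\ref{main} gives $\tau'(\operatorname{rank}q)\le p$. Letting $\varepsilon\to0$ and varying $z$, we see that $\operatorname{rank}q\le p$ almost everywhere. Now choose a measurable unit row vector $(z_i)$ annihilated by $q$.

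If $M$ is a factor, the first part says that the strongly closable derivations span a space of dimension at most $p$ modulo the approximately inner ones. The latter form a closed subspace for the topology of pointwise convergence. Its sum with a finite-dimensional subspace is again closed, which proves the second part.
\end{proof}

The theorem also bounds all coefficient bimodules at once. Let $\overline H{}^1(\cA,\cK)$ be the span of the classes of strongly closable derivations $\cA\to\cK$ modulo the approximately inner ones.

\begin{cor}
If $\cK$ has no nonzero sub-bimodule with both dimensions finite, then $\overline H{}^1(\cA,\cK)=0$. Moreover, summing over the isomorphism classes of irreducible bimodules,
\begin{gather*}
\sum_{\cK}\dim_{\C}\overline H{}^1(\cA,\cK)\cdot\min\{\dim({}_M\cK),\dim(\cK_M)\}\le p.
\end{gather*}
\end{cor}

\begin{proof}
In the first case $q_\delta=0$ by Theorem~\ref{main}. For the inequality, take finitely many inequivalent irreducible bimodules $\cK_j$, and for each $j$ take $m_j$ strongly closable derivations into $\cK_j$ with independent classes. For their direct sum, $\cC=\bigoplus M_{m_j}(\C)$. Independence means that the outer support is $1$, and its dimension is the corresponding partial sum of the series.
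\end{proof}

\begin{Example}
Let $\cA$ be the polynomial algebra of a noncommutative $n$-torus, with unitary generators $v_j$ and canonical trace. Let $\delta_i$ be the derivation with $\delta_i(v_i)=v_i$ and $\delta_i(v_j)=0$ for $j\ne i$. For central elements $z_i$ we have
\begin{gather*}
\bigg\langle\sum_iz_i\delta_i(v_j),z_jv_j\bigg\rangle=\|z_j\|_2^2,\qquad\langle v_j\zeta-\zeta v_j,z_jv_j\rangle=0.
\end{gather*}
So no nontrivial combination of the $\delta_i$ is approximately inner. Proposition~\ref{growth} applies with $d=n$, and hence the bound in Theorem~\ref{main} is sharp. With infinitely many generators, no finitely summable spectral triple on $\cA$ dominates the trace.
\end{Example}

\begin{Example}
Let $\Gamma$ be a group with a finite symmetric generating set $\Sigma$ and growth $O(n^d)$. Let $b$ be a cocycle for a unitary representation on $\mathcal H$, whose values span a dense subspace, with $\sum_{s\in\Sigma}b(s)=0$. Let $\Gamma$ act on $\cK=\mathcal H\otimes\ell^2(\Gamma)$ diagonally on the left, and on the second factor on the right. Then $\delta(g)=b(g)\otimes g$ is a derivation of $\C\Gamma$, and all the vectors $v\otimes g$ are test vectors.

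Harmonicity gives $\sum_s\langle s\zeta-\zeta s,\delta(s)\rangle=0$ for all $\zeta$. It follows that $(1-q_\delta)\delta(s)=0$ for $s\in\Sigma$, so $q_\delta=1$. An orthonormal basis of $\mathcal H\otimes1$ is a module basis on both sides, and we conclude that $\dim\mathcal H\le d$. This recovers the finite dimensionality of harmonic cocycles in \cite{K,O}.
\end{Example}

\subsection{Ergodic actions}

Let $\alpha$ be a strongly continuous action of a compact Lie group $G$ on a unital $C^*$-algebra $A$, which is {\it ergodic} in the sense that only the scalars are fixed. Let $\cA$ be the algebra of elements whose orbits span finite-dimensional spaces. The Lie algebra $\mathfrak g$ acts on $\cA$ by derivations. Those which are commutators with elements of $\cA$ form an $\operatorname{Ad}$-invariant subspace, hence an ideal $\mathfrak i$. Let $\mathfrak h$ be a complementary ideal.

\begin{theo}\label{ergodic}
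Suppose that $A$ has trivial center, for instance that $A$ is simple. For every derivation $\delta\colon\cA\to A$ there is a unique $X\in\mathfrak h_{\C}$ such that, for some sequence $x_n\in\cA$,
\begin{gather*}
\lim_{n\to\infty}\|\delta(a)-X(a)-[a,x_n]\|=0,\qquad a\in\cA.
\end{gather*}
If $\delta$ is a $*$-derivation, then $X\in\mathfrak h$.
\end{theo}

No closability or continuity of $\delta$ is assumed here, and the approximation is in the operator norm.

\begin{proof}
We use the theorem of H\o egh-Krohn, Landstad and St\o rmer \cite{HLS}: the unique invariant state $\tau$ is a trace, and each irreducible representation of $G$ occurs in $A$ with multiplicity at most its dimension. The state $\tau$ is faithful, since $\tau(a)1=\int\alpha_g(a)dg$. The isotypic components of $L^2(M)$ are finite-dimensional and so lie in $\cA$. The $G$-finite elements of $Z(M)$ are weakly dense in it and are central in $A$. Hence $M$ is a factor.

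{\it Averaging.} For a representative function $f$ on $G$, the operator $\alpha_f=\int f(g)\alpha_g\,dg$ on $L^2(M)$ has finite rank and takes values in $\cA$. Define the derivation
\begin{gather*}
\delta_f(a)=\int_Gf(g)\alpha_g\big(\delta\big(\alpha_g^{-1}(a)\big)\big)dg.
\end{gather*}
The integrand is norm continuous, because the orbit of $a$ spans a finite-dimensional space. With $\check f(g)=f(g^{-1})$ we have $\tau\circ\delta_f=\tau\circ\delta\circ\alpha_{\check f}$, which is $L^2$-bounded. So $\delta_f$ is strongly closable by Proposition~\ref{testmod}. Choose an approximate identity $(f_n)$ of nonnegative representative functions. Then $\delta_{f_n}(a)\to\delta(a)$ in norm. In particular, every derivation $\cA\to A$ is a pointwise limit of strongly closable ones.

Suppose now that $\delta$ is approximately inner as a derivation into $L^2(M)$, with a net $\zeta_i$. The convergence is uniform on each orbit, so $\delta_f(a)=\lim[a,\alpha_f\zeta_i]$ in $L^2(M)$. The commutators with elements of the range of $\alpha_f$ form a finite-dimensional, hence closed, space of derivations. So $\delta_f$ is the commutator with an element of $\cA$. Taking $f=f_n$, we conclude that $\delta$ is approximately inner in norm.

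For $X\in\mathfrak g_{\C}$ we have $X_{f_n}=\int f_n(g)\operatorname{Ad}_gX\,dg\to X$ in $\mathfrak g_{\C}$. If $X$ is approximately inner in $L^2(M)$, then $X_{f_n}\in\mathfrak i_{\C}$ by the above, and so $X\in\mathfrak i_{\C}$. Therefore $\mathfrak h_{\C}$ embeds in the space of derivations modulo the approximately inner ones.

{\it Growth.} Choose a faithful self-conjugate finite-dimensional representation $U$ of $G$ that contains the trivial one. Let $\cA_n$ be the sum of the isotypic components of $\cA$ whose types occur in $U^{\otimes n}$. These subspaces form a filtration as in Proposition~\ref{growth}. We claim that
\begin{gather}\label{hgrowth}
\dim\cA_n=O\big(n^{\dim\mathfrak h}\big).
\end{gather}
Let $G_0$ be the identity component. As $L^2(M)$ embeds in the regular representation of $G$, an irreducible representation $\sigma$ of $G_0$ occurs in $\cA$ at most $[G:G_0]\dim\sigma$ times. Take maximal abelian subalgebras $\mathfrak t'\subset\mathfrak i$ and $\mathfrak t''\subset\mathfrak h$. The weights of $\cA_n$ have norm $O(n)$. Their restrictions to $\mathfrak t'$ are bounded independently of $n$, because $\mathfrak i$ acts on $L^2(M)$ by bounded operators. The weights lie in a lattice, so there are $O(n^{\dim\mathfrak t''})$ of them. By Weyl's dimension formula, each $\sigma$ occurring in $\cA_n$ has dimension $O(n^N)$, where $N$ is the number of positive roots of $\mathfrak h$. Since $\dim\mathfrak t''+2N=\dim\mathfrak h$, this proves \eqref{hgrowth}.

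{\it Conclusion.} By Proposition~\ref{growth}, Corollary~\ref{vector} applies with every $p>\dim\mathfrak h$. Hence the derivations $\cA\to A$, modulo those approximately inner in $L^2(M)$, form a space of dimension at most $\dim\mathfrak h$. This space contains $\mathfrak h_{\C}$ and so equals it. Thus $\delta-X$ is approximately inner in $L^2(M)$ for exactly one $X\in\mathfrak h_{\C}$, and then it is approximately inner in norm. The last assertion follows by applying uniqueness to $a\mapsto\delta(a^*)^*$.
\end{proof}

\appendix
\section{Appendix}\label{app}

We gather here the general facts used above, beginning with two on bounded vectors.

\begin{lem}\label{cut}
For $\zeta\in\cK$ and $r>0$ there are projections $e,f\in M$ such that $e\zeta f$ is bounded with bound $r$, and both $\tau(1-e)$ and $\tau(1-f)$ are at most $\|\zeta\|^2/r^2$. In particular $e\zeta f\to\zeta$ as $r\to\infty$.
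\end{lem}

\begin{proof}
There are positive $g,g'\in L^1(M)$ with $\langle x\zeta,\zeta\rangle=\tau(gx)$ and $\langle\zeta x,\zeta\rangle=\tau(g'x)$. Let $e$ and $f$ be their spectral projections for $[0,r^2]$. Then $\|xe\zeta f\|^2\le\tau(ege\,x^*x)\le r^2\|x\|_2^2$, and similarly on the right. The trace estimates follow from $\tau(g)=\tau(g')=\|\zeta\|^2$.
\end{proof}

\begin{lem}\label{kaplansky}
Let $\mathcal D\subset\cK$ be a dense set of bounded vectors with $\cA\mathcal D\cA\subset\mathcal D$. Then each bounded vector is a bounded limit of vectors that are themselves bounded limits of elements of $\mathcal D$.
\end{lem}

\begin{proof}
Let $\eta$ have bound $C$, and let $\eta_n\in\mathcal D$ tend to $\eta$. Apply Lemma~\ref{cut} to $\eta_n-\eta$ with $r=1$. The resulting projections $e_n$ and $f_n$ tend strongly to $1$, so $e_n\eta_nf_n\to\eta$, with common bound $C+1$. For fixed $n$, Kaplansky's theorem gives self-adjoint contractions $a_j$ and $b_j$ in the image of $\cA$ that tend strongly to $e_n$ and $f_n$. Then $a_j\eta_nb_j\to e_n\eta_nf_n$ boundedly.
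\end{proof}

The next estimate is well known.

\begin{lem}\label{power}
If $0<\beta<1$ and a bounded operator $a$ preserves $\operatorname{dom}D$, then
\begin{gather*}
\big\|\big[(1+D^2)^{\beta/2},a\big]\big\|\le C_\beta\|[D,a]\|.
\end{gather*}
\end{lem}

\begin{proof}
Writing $(r^2+D^2)^{-1}$ in terms of $(D\pm ir)^{-1}$ gives $\|[(r^2+D^2)^{-1},a]\|\le r^{-3}\|[D,a]\|$. On the domain of $D$,
\begin{gather*}
(1+D^2)^{\beta/2}=\frac{\sin(\pi\beta/2)}\pi\int_0^\infty s^{\beta/2-1}\big(1-s(s+1+D^2)^{-1}\big)ds.
\end{gather*}
The claim follows because $s^{\beta/2}(1+s)^{-3/2}$ is integrable.
\end{proof}

Finally we recall the relative entropy, see \cite{OP}. Let $\gamma$ and $\gamma'$ be density operators with orthonormal eigenbases $(e_i)$ and $(e'_j)$ and eigenvalues $\lambda_i$ and $\lambda_j'$. Then
\begin{gather}\label{relent}
S(\gamma\,\|\,\gamma')=\sum_{i,j}|\langle e_i,e_j'\rangle|^2\big(\lambda_i\log\lambda_i-\lambda_i\log\lambda'_j-\lambda_i+\lambda'_j\big),
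\end{gather}
a sum of nonnegative terms. It is lower semicontinuous for the trace norm and satisfies Pinsker's inequality
\begin{gather}\label{pinsker}
\|\gamma-\gamma'\|_1^2\le2S(\gamma\,\|\,\gamma').
\end{gather}
If $\gamma=\sum p_n\gamma_n$ is a countable convex combination and $S(\gamma)$ is finite, then
\begin{gather}\label{holevo}
S(\gamma)-\sum_np_nS(\gamma_n)=\sum_np_nS(\gamma_n\,\|\,\gamma).
\end{gather}

\end{document}
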